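\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\kd}{{\mathcal D}}
\newcommand{\ke}{{\mathcal E}}
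\newcommand{\kk}{{\mathcal K}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\mT}{{\mathsf T}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tr}{tr}

\title{Determinantal formulas for nonlinear Kalman varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Eigenvector, Kalman variety, determinantal representation, Bezoutian, Cohen--Macaulay module, singular locus}

\begin{document}

\begin{abstract}
The Kalman variety of $X\subseteq\PP^{n-1}$ consists of the $n\times n$ matrices with an eigenvector on $X$. For a hypersurface $X$ of degree $d$, Salizzoni, Sodomaco and Weigert exhibited its equation as one factor of a much larger determinant. We prove that, for every $n\ge3$, this equation has a homogeneous determinantal formula without extraneous factors if and only if $d\le4$. The formulas are explicit, and we classify them except for hyperplanes and plane conics. For $d\ge5$ we reduce the extraneous factor to a power of one classical Kalman determinant. For an arbitrary projective variety $X$, we construct a matrix whose maximal minors cut out exactly the Kalman variety. If $X$ is nonsingular, its submaximal minors cut out the singular locus.
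\end{abstract}

\maketitle

\section{Introduction}

Let $X\subsetneq\PP^{n-1}$ be a complex projective variety. For most matrices $A\in\C^{n\times n}$, the constrained eigenvalue problem
\[
A\,v=\lambda\,v\,,\qquad [v]\in X\,,
\]
has no solution. The matrices for which it has one form the {\em Kalman variety} $\kk(X)$. If $X=\PP(\ker C)$ is linear, Kalman's criterion \cite{Kal} says that $A\in\kk(X)$ exactly when
\begin{equation}\label{eq: classical}
K(C)\coloneqq\begin{pmatrix}C\\ CA\\ \vdots\\ CA^{n-1}\end{pmatrix}
\end{equation}
has rank less than $n$. This paper determines how much of this criterion survives when $X$ is not linear.

The algebraic study of the linear case began with Ottaviani and Sturmfels \cite{OS}, who also described the singular locus by minors. Sam \cite{Sam} and Huang \cite{Hua} went on to find the prime ideal, and degrees of analogous loci of tensors were computed in \cite{SSV}. Salizzoni, Sodomaco and Weigert \cite{SSW} considered arbitrary $X$ and raised the question of describing $\kk(X)$ by maximal minors. They replace $A$ in \eqref{eq: classical} with a symmetric power of $A$. The resulting matrix drops rank on $\kk(X)$, but in general also elsewhere \cite[Prop.~3.4, Ex.~3.5]{SSW}. For a hypersurface $X=\V(f)$ of degree $d$ it is a square matrix $K_d(f)$ of size $N=\binom{n+d-1}{d}$, and their main theorem \cite[Thm.~4.16]{SSW} gives the equation of $\kk(X)$ as
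\begin{equation}\label{eq: SSW}
p_f=\frac{\det K_d(f)}{\sqrt{\Delta_d^{\mathrm{sat}}}\,\prod_{\mu\ne(d)}p_\mu}\,.
\end{equation}
Here $\Delta_d^{\mathrm{sat}}$ is a factor of a discriminant. The $p_\mu$ are indexed by partitions of $d$, depend on $f$, and are defined as the equations of further hypersurfaces. The numerator has degree $d\binom N2$ in $A$, whereas $p_f$ has degree $d\binom n2$. Bencze \cite{Ben} has since obtained a quotient of the same kind for tuples of matrices. We know of no earlier improvement of \eqref{eq: SSW}.

Our results are arranged as follows. Section~\ref{sec: first} fixes the notation and gives a product formula for $p_f$. In Section~\ref{sec: matrix} we attach to every projective variety $X$ an explicit matrix, which is \eqref{eq: classical} in the linear case. By Theorem~\ref{thm: minors}, its maximal minors vanish exactly on $\kk(X)$, and the module that it presents has the ideal of $\kk(X)$ as annihilator.

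In Section~\ref{sec: formulas} we remove the denominator of \eqref{eq: SSW} for $d\le 4$. Theorem~\ref{thm: formulas} writes $p_f$ as a single determinant, of size $n$ for quadrics, $\binom{n+1}2$ for cubics and $n^2$ for quartics. For $d\ge5$, Corollary~\ref{cor: quotient} gives a determinant of size $n^2$ and degree $(2d-4)\binom n2$, whose only extraneous factor is explicit and independent of $f$.

Section~\ref{sec: classification} shows that the range $d\le4$ is optimal. Theorem~\ref{thm: classification}, our main result, states that for $n\ge3$ and $d\ge5$ the polynomial $p_f$ is not the determinant of any nontrivial homogeneous matrix of polynomials in $A$ and $f$. No restriction is placed on the size of the matrix or on the degrees of its entries. The theorem also shows that our formulas are the only ones, except for hyperplanes and plane conics.

In Section~\ref{sec: singular} we describe the singular locus of $\kk(X)$ by minors (Theorem~\ref{thm: singular}); in \cite[Prop.~5.9]{SSW} an inclusion was obtained for hypersurfaces. We then prove the bound $d\le4$ for each individual nonsingular hypersurface with $n\ge5$, under the assumption that the submaximal minors vanish on the singular locus of $\kk(X)$ (Theorem~\ref{thm: fixed}). We have not been able to remove this assumption for individual hypersurfaces. It is not needed in Theorem~\ref{thm: classification}.

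Several of our tools are borrowed. Section~\ref{sec: matrix} uses the geometric technique for syzygies \cite[Ch.~5]{Wey}, as do \cite{Sam,Hua}. The polynomial $p_f$ is a resultant of a vector bundle in the sense of \cite[Ch.~3]{GKZ}, and the block shape of our formulas is modelled on the B\'ezout--Sylvester matrices of elimination theory \cite{WZ,DD,ES}. The passage from determinantal representations to Cohen--Macaulay modules is classical \cite{Bea}. The idea of comparing such modules with modules on the normalization appears in \cite{KV,BD}.

\section{Definitions and first properties}\label{sec: first}

We work over $\C$ and assume $n\ge3$. For $n=2$, the equation of $\kk(\V(f))$ is Sylvester's resultant of $f$ and the binary quadric $\det(x\mid Ax)$.

\begin{notation}
Put $\PP=\PP^{n-1}$, $\MM=\C^{n\times n}$, $S=\C[A]$ and $\C[x]=\C[x_1,\dots,x_n]$. Varieties $X\subsetneq\PP$ are nonempty and reduced, but may be reducible. We regard $\kk(X)$ as a cone in $\MM$. The class in $\PP$ of an eigenvector is an {\em eigenpoint}. The characteristic polynomial is
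\[
\chi(t)=\det(tI_n-A)=\sum_{i=0}^nc_it^i\,.
\]
Let $\kd\subseteq\MM$ be the set of matrices with an eigenspace of dimension at least two. For a variety over $\MM$, the superscript $\circ$ denotes the part lying over $\MM^\circ\coloneqq\MM\setminus\kd$. Let
\[
\Sigma\coloneqq\{(A,[v])\in\MM\times\PP\mid Av=\lambda v\text{ for some }\lambda\in\C\}\,,
\]
and let $\Sigma(X)$ be its restriction to $X$. The scheme-theoretic fiber $Z_A\subseteq\PP$ of $\Sigma$ over $A$ is the {\em eigenscheme} of \cite{AEKP}. We write $\ko(k)$ for all pullbacks of $\ko_\PP(k)$, and set $R_k\coloneqq H^0(\Sigma,\ko(k))$.

For $g\in\C[x]_k$ with $k\ge1$, and for $j\ge0$, define
\[
g^{[j]}(x)\coloneqq\tfrac1k\,\nabla g(x)\cdot A^jx\,.
\]
By Euler's identity, $g^{[j]}(v)=\lambda^jg(v)$ whenever $Av=\lambda v$.
\end{notation}

\begin{lemma}\label{lem: incidence}
\begin{enumerate}
\item $\Sigma$ is a subbundle of $\MM\times\PP\to\PP$ with quotient $T_\PP$. It is nonsingular and has trivial canonical bundle.
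\item The map $(A,[v])\mapsto(A,\lambda)$ identifies $\Sigma^\circ$ with $\V(\chi)^\circ\subseteq\MM^\circ\times\C$.
\item $\kd$ has codimension three in $\MM$. Its preimage in $\Sigma$ has codimension two in every fiber of $\Sigma\to\PP$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fiber of $\Sigma$ over $[v]$ is the kernel of the surjection $\MM\to\Hom(\C v,\C^n/\C v)$, and (1) follows by adjunction. On $\V(\chi)^\circ$ the matrix $tI_n-A$ has constant corank one, and its kernel gives the inverse map in (2). The pairs $(A,t)$ where the corank is $r$ form a set of dimension $n^2+1-r^2$, over which the fibers of $\Sigma$ have dimension $r-1$. So $\kd$ has codimension three and its preimage has codimension two in $\Sigma$. The same holds in each fiber because $\mathrm{GL}_n$ is transitive on $\PP$.
\end{proof}

The next observation is the source of the bound $d\le4$.

\begin{lemma}\label{lem: Tor}
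Let $\kb\subseteq\PP$ be a closed subvariety and $\Aff$ a vector space. Let $\ke\subseteq\Aff\times\kb$ be a subbundle whose annihilator $\xi\subseteq\Aff^*\otimes\ko_\kb$ contains $\Omega^1_\PP|_\kb$ as a subbundle. For $k\ge3$, the $\C[\Aff]$-module $H^0(\ke,\ko(k))$ has projective dimension at least two. In particular, this holds for the $S$-module $R_k$.
\end{lemma}
\begin{proof}
The module is $M=\bigoplus_{i\ge0}M_i$ with $M_i=H^0(\kb,\mathrm{Sym}^i(\Aff^*/\xi)(k))$. By the Koszul complex,
\[
\Tor_2(M,\C)_2=\ker\Big(\textstyle\bigwedge^2\Aff^*\otimes M_0\to\Aff^*\otimes M_1\Big)\supseteq H^0\big(\kb,(\textstyle\bigwedge^2\xi)(k)\big)\supseteq H^0\big(\kb,\Omega^2_\PP(k)|_\kb\big)\,.
\]
Since $n\ge3$ and $k\ge3$, the bundle $\Omega^2_\PP(k)$ is nonzero and globally generated.
\end{proof}

We normalize the equation of a Kalman hypersurface by an analogue of Poisson's formula for resultants.

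\begin{proposition}\label{prop: product}
For each $d\ge1$ there is a polynomial $p(A,f)$ on $\MM\times\C[x]_d$, of bidegree $(d\binom n2,n)$, such that
\begin{equation}\label{eq: product}
p(A,f)=\delta^d\prod_{i=1}^nf(v_i)\,,\qquad\delta\coloneqq\prod_{i<j}(\lambda_j-\lambda_i)\,,
\end{equation}
whenever $Av_i=\lambda_iv_i$ and $\det(v_1,\dots,v_n)=1$. Moreover:
\begin{enumerate}
\item If $A\in\kd$, then $p(A,\cdot)=0$. If $A\in\MM^\circ$, then $p(A,f)=\prod_{i=1}^nf(w_i)$ for eigenvectors $w_i$ of $A$, among which every eigenpoint is represented.
\item $p$ is irreducible. If $f$ is squarefree, then $p_f\coloneqq p(\cdot,f)$ generates the ideal of $\kk(\V(f))$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a row vector $C$ we have $\det K(C)=\det(\lambda_i^jCv_i)=\delta\prod_iCv_i$. Products of linear forms form a closed set, so for every $A$ we can write $\det K(C)=\prod_iCw_i$ with $w_i\in\C^n$. Define $p(A,f)\coloneqq\prod_if(w_i)$. This does not depend on the factorization, and it satisfies \eqref{eq: product}. It is continuous, because the $w_i$ can be chosen of equal norm and then stay bounded as $A$ does. It is holomorphic where $A$ has distinct eigenvalues, hence everywhere by Riemann's extension theorem. Being bihomogeneous, it is a polynomial.

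By Kalman's criterion, $\det K(C)=0$ exactly when $C$ kills an eigenvector. This gives (1), and shows that $p(A,f)=0$ exactly when $f$ vanishes at an eigenpoint of $A$. So $\V(p)$ is the image of a vector bundle over $\PP$ and is irreducible. Near a matrix with distinct eigenvalues, $A\mapsto([v_1],\dots,[v_n])$ is a submersion. By \eqref{eq: product}, $p_f$ is reduced there if $f$ is squarefree. Such matrices are dense in $\kk(\V(f))$, and (2) follows.
\end{proof}

\section{A Kalman matrix for arbitrary varieties}\label{sec: matrix}

The rows of \eqref{eq: classical} are the coefficient vectors of the forms $g^{[j]}$, where $g$ runs over the linear equations of $X$. We keep this description in higher degree and add the equations of the eigenscheme.

\begin{definition}
Let $X\subsetneq\PP$ be a variety with ideal $I(X)$, and let $k\ge1$. The matrix $\widehat K_k(X)$ over $S$ has columns indexed by the monomials of $\C[x]_k$. Its rows are the coefficient vectors of the forms
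\[
g^{[j]}\quad(0\le j<n)\qquad\text{and}\qquad h\cdot\big(x_i(Ax)_l-x_l(Ax)_i\big)\quad(i<l)\,,
\]
where $g$ runs over a basis of $I(X)_k$ and $h$ over the monomials of degree $k-2$.
\end{definition}

We write $\reg I(X)$ for the Castelnuovo--Mumford regularity. It is $d$ for a hypersurface of degree $d$. It is $1$ for a linear space, and then $\widehat K_1(X)$ is the matrix \eqref{eq: classical}.

\begin{theorem}\label{thm: minors}
Let $X\subsetneq\PP$ be a variety and let $k\ge\reg I(X)$.
\begin{enumerate}
\item The cokernel of $\widehat K_k(X)^\mT$ is $H^0(\Sigma(X),\ko(k))$. Its annihilator is the radical ideal of $\kk(X)$.
\item The kernel of $\widehat K_k(X)$ at $A\in\MM$ has dimension equal to the length of $Z_A\cap X$ if this scheme is finite, and at least two otherwise.
\end{enumerate}
In particular, $\kk(X)$ is the zero set of the maximal minors of $\widehat K_k(X)$.
\end{theorem}
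\begin{proof}
By Lemma~\ref{lem: incidence}(1), $\ko_\Sigma(k)$ has a Koszul resolution with terms $\Omega^i_\PP(k)\otimes S$. For $k\ge1$ these have no higher cohomology, by Bott's formula. Hence
\[
R_k=\coker\big(H^0(\Omega^1_\PP(k))\otimes S\to\C[x]_k\otimes S\big)\,.
\]
The space $H^0(\Omega^1_\PP(k))$ is spanned by the forms $h\,(x_i\,dx_l-x_l\,dx_i)$, and their images are the rows of the second kind.

We can also view $\Sigma$ as the subbundle of $\MM\times\C\times\PP$ given by $(tI_n-A)x=0$. This gives a second Koszul resolution of $\ko_\Sigma$, with terms $\bigwedge^i\C^n\otimes\ko(-i)\otimes S[t]$. All sheaves involved are flat over $\PP$, so the resolution stays exact after tensoring with $\mathcal F=\mathcal I_X(k)$. The assumption on $k$ gives $H^q(\PP,\mathcal F(-i))=0$ for $q\ge\max(i,1)$. It follows that $H^1(\Sigma,\mathcal F)=0$ and that $I(X)_k\otimes S[t]\to H^0(\Sigma,\mathcal F)$ is onto. Therefore $H^0(\Sigma(X),\ko(k))$ is the quotient of $R_k$ by the sections $\lambda^jg=g^{[j]}$ with $g\in I(X)_k$. Since $\chi(\lambda)=0$, it suffices to take $j<n$. This identifies the cokernel. As $\ko(k)$ is globally generated and $\Sigma(X)$ is reduced, a polynomial annihilates it exactly when it vanishes on the image $\kk(X)$ of $\Sigma(X)$.

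If $Z_A\cap X$ is finite, then $\Sigma(X)\to\MM$ is finite over a neighborhood of $A$. The fiber of the cokernel at $A$ is then $H^0(Z_A\cap X,\ko(k))$. If $Z_A\cap X$ is infinite, evaluation at two of its points gives two independent vectors in the kernel.
\end{proof}

\section{Determinantal formulas for hypersurfaces}\label{sec: formulas}

We now look for square matrices whose determinant is exactly $p$. Consider the spaces
\[
U_0\coloneqq\langle1,t,\dots,t^{n-1}\rangle\,,\qquad U_1\coloneqq\C[x]_1\,,\qquad U_2\coloneqq\C[x]_2
\]
with their monomial bases. For a constant $g$ put $g^{[j]}\coloneqq g\,t^j$. An eigenpair $(\lambda,v)$ defines a functional $\ev_v$ on each $U_a$, by $t\mapsto\lambda$ and $x\mapsto v$. Let $E_2$ be the $\binom{n+1}2\times\binom n2$ matrix whose columns are the coefficient vectors of the quadrics $x_i(Ax)_l-x_l(Ax)_i$. Let $E_0$ and $E_1$ be matrices without columns.

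\begin{definition}
Let $a,b\in\{0,1,2\}$ with $d=a+b\ge1$. For $f\in\C[x]_d$, let $f_{(a,b)}=\sum_\nu g_\nu\otimes h_\nu\in\C[x]_a\otimes\C[x]_b$ be its polarization, normalized by $\sum_\nu g_\nu h_\nu=f$. Let $B_{a,b}(f)$ be the coefficient matrix of
\[
\sum_{i+j<n}c_{i+j+1}\sum_\nu g_\nu^{[i]}\otimes h_\nu^{[j]}\ \in\ U_a\otimes U_b\otimes S\,,
\]
with rows indexed by the basis of $U_a$. The {\em Kalman--B\'ezout matrix} of type $(a,b)$ is the square matrix
\[
\Phi_{a,b}(f)\coloneqq\begin{pmatrix}B_{a,b}(f)&E_a\\ E_b^\mT&0\end{pmatrix}.
\]
\end{definition}

Note that $\Phi_{b,a}=\Phi_{a,b}^\mT$. In particular, $\Phi_{1,1}$ and $\Phi_{2,2}$ are symmetric.

\begin{theorem}\label{thm: formulas}
For $a,b\in\{0,1,2\}$ and every form $f$ of degree $d=a+b\ge1$,
\[
\det\Phi_{a,b}(f)=\pm\,p(A,f)\,.
\]
If $A$ has distinct eigenvalues, the left kernel of $\Phi_{a,b}(f)$ projects isomorphically onto the span of those $\ev_v\in U_a^*$ for which $v$ is an eigenvector with $f(v)=0$.
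\end{theorem}
\begin{proof}
The construction is $\mathrm{SL}_n$-equivariant and $\mathrm{SL}_n$ has no nontrivial characters. So we may assume that $A$ is diagonal with distinct entries $\lambda_i$ and eigenvectors $e_i$. Since $\sum c_{i+j+1}s^it^j=(\chi(s)-\chi(t))/(s-t)$, we have
\begin{equation}\label{eq: diagonal}
(\ev_{e_i}\otimes\ev_{e_l})\,B_{a,b}(f)=\begin{cases}\chi'(\lambda_i)f(e_i)&\text{if }i=l\,,\\0&\text{if }i\ne l\,.\end{cases}
\end{equation}
We reduce $\Phi_{a,b}(f)$ to this diagonal matrix. If $a=0$, passing from coefficients to evaluations multiplies the determinant by the Vandermonde determinant $\delta$. If $a=1$, coefficients and evaluations agree. If $a=2$, the column of $E_2$ indexed by $i<l$ has the single nonzero entry $\lambda_l-\lambda_i$, in the row of $x_ix_l$. Expanding along these columns extracts a factor $\pm\delta$ and leaves the coefficients of the $x_i^2$, which are the evaluations. So the rows contribute $\pm\delta^{a-1}$, and likewise the columns contribute $\pm\delta^{b-1}$. As $\prod_i\chi'(\lambda_i)=\pm\delta^2$, the determinant is $\pm\delta^d\prod_if(e_i)$, which is \eqref{eq: product}.

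For the last claim, note that the columns of $E_a$ are a basis of the common kernel of the $\ev_{e_i}$ on $U_a$, and similarly for $b$. So a vector $\eta\in U_a^*$ extends to the left kernel exactly when $\eta=\sum\eta_i\ev_{e_i}$ and $\eta B_{a,b}(f)$ is killed by all $\ev_{e_l}$, and the extension is unique. By \eqref{eq: diagonal}, the last condition says that $\eta_lf(e_l)=0$ for all $l$.
\end{proof}

\begin{example}
For a quadric $f=x^\mT Qx$ with $Q$ symmetric, the theorem reads
\[
p_f=\pm\det\Big(\sum_{i+j<n}c_{i+j+1}\,(A^\mT)^iQA^j\Big)\,.
\]
For a plane conic, $p$ has $2832$ terms and appears in \cite[Ex.~2.7, Ex.~3.5]{SSW} as a factor of a determinant of degree $30$ in $A$. Up to a scalar, it is the determinant of the symmetric $3\times3$ matrix
\[
(A^\mT)^2Q+A^\mT QA+QA^2+c_2\,(A^\mT Q+QA)+c_1\,Q\,.\tag*{$\diamondsuit$}
\]
\end{example}

For larger $d$ we fix a vector $u\in\C^n\setminus\{0\}$ and put
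\[
u(t)\coloneqq\adj(tI_n-A)\,u\,,\qquad\kappa\coloneqq\det(u\mid Au\mid\cdots\mid A^{n-1}u)\,.
\]

\begin{corollary}\label{cor: quotient}
Let $f$ have degree $d\ge5$. Expand its polarization as $f_{(4,d-4)}(x,u(t))=\sum_jg_j(x)\,t^j$, and let $\tilde f\coloneqq\sum_jg_j^{[j]}$, a quartic in $x$ with coefficients in $S$. Then
\[
p_f=\pm\frac{\det\Phi_{2,2}(\tilde f)}{\kappa^{\,d-4}}\,.
\]
\end{corollary}
\begin{proof}
With the notation of \eqref{eq: product}, write $u=\sum_iu_iv_i$. Then $\kappa=\delta\prod_iu_i$ and $u(\lambda_i)=\chi'(\lambda_i)u_iv_i$. Hence $\tilde f(v_i)=(\chi'(\lambda_i)u_i)^{d-4}f(v_i)$. By Theorem~\ref{thm: formulas}, the numerator is $\pm\delta^4(\delta\kappa)^{d-4}\prod_if(v_i)$.
\end{proof}

\section{Classification of determinantal formulas}\label{sec: classification}

Every polynomial is a $1\times1$ determinant, and this trivial representation can be disguised by adding an identity block. The following standard definition discards it.

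\begin{definition}
Let $T$ be the graded ring $\C[A]$ or the bigraded ring $\C[A,f]$. A matrix over $T$ is {\em homogeneous} if it represents a degree-preserving map of graded free modules. A {\em determinantal representation} of $q\in T$ is a homogeneous square matrix of size at least two, without nonzero constant entries, whose determinant is a nonzero scalar multiple of $q$. A {\em determinantal formula} is a determinantal representation of $p\in\C[A,f]$. Two representations are {\em equivalent} if they differ by invertible homogeneous row and column operations, that is, if their cokernels are isomorphic up to a shift.
\end{definition}

A nonzero constant entry of a homogeneous matrix can always be removed, together with its row and column, by such operations. We do so tacitly for $\Phi_{2,0}(f)$ and $\Phi_{0,2}(f)$ when $f$ is fixed. The goal of this section is the following result.

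\begin{theorem}\label{thm: classification}
Let $n\ge3$ and $d\ge1$.
\begin{enumerate}
\item A determinantal formula exists if and only if $d\le4$.
\item If $2\le d\le4$ and $(n,d)\ne(3,2)$, every determinantal formula is equivalent to exactly one of the $5-d$ matrices $\Phi_{a,b}$ with $a+b=d$.
\item If $d\ge5$, the ideal $(p)$ is not generated by the maximal minors of a homogeneous $m\times m'$ matrix with $2\le m\le m'$ and without nonzero constant entries.
\end{enumerate}
\end{theorem}

We first treat representations that have corank at least two wherever $f$ vanishes at two eigenpoints. We then show that, apart from the stated exceptions, every determinantal formula is of this kind. The first step also works for a fixed hypersurface, so we set up both cases.

\begin{notation}\label{not: settings}
We consider one of the following situations.
\begin{enumerate}
\item[(U)] $\Aff=\MM\times\C[x]_d$, $q=p$, $\kb=\PP$, and $\ke=\{(A,f,[v])\mid(A,[v])\in\Sigma,\ f(v)=0\}$.
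\item[(F)] $\Aff=\MM$, $q=p_f$, $\kb=X$, and $\ke=\Sigma(X)$. Here $X=\V(f)$ is a nonsingular hypersurface whose Picard group is generated by $\ko(1)$.
\end{enumerate}
Put $T=\C[\Aff]$ and $Y=\V(q)$, and let $\pi\colon\ke\to Y$ be the projection. In both cases $\ke$ is a vector bundle over $\kb$ as in Lemma~\ref{lem: Tor}. Its Picard group is generated by $\ko(1)$, and $\omega_\ke=\ko(d)$ by adjunction. By Lemma~\ref{lem: incidence}, $\ke^\circ\to Y^\circ$ is finite and birational, so it is the normalization. The complements of $\ke^\circ$ in $\ke$ and of $Y^\circ$ in $Y$ have codimension at least two. Let $Y_2\subseteq Y$ be the set of points whose fiber under $\pi$ contains a subscheme of length two.

For a determinantal representation $\Phi$ of $q$ we write $M=\coker\Phi$. This is a maximal Cohen--Macaulay module of rank one over $T/(q)$.
\end{notation}

\begin{lemma}\label{lem: double}
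The map $\pi$ is an isomorphism over $Y\setminus Y_2$. The set $Y_2$ is closed and irreducible, of codimension one in $Y$. At its general point, $A$ has distinct eigenvalues and $Y$ has two nonsingular transversal branches.
\end{lemma}
\begin{proof}
A proper morphism is a closed immersion over a neighborhood of any point whose fiber is one reduced point. This gives the first claim. Let $\zeta\subseteq\PP$ have length two. Linear forms surject onto $H^0(\ko_\zeta(1))$, so $\MM\to H^0(T_\PP|_\zeta)$ and $\C[x]_d\to H^0(\ko_\zeta(d))$ are onto. Hence $Y_2$ is the image of a vector bundle over the Hilbert scheme of two points of $\kb$, which is projective and irreducible. The points where $A$ has distinct eigenvalues and $f$ vanishes at exactly two eigenpoints form a nonempty open subset of $Y_2$. There the local structure of $Y$ follows from \eqref{eq: product}.
\end{proof}

\begin{proposition}\label{prop: corank two}
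Let $d\ge2$. In either situation, $q$ has a determinantal representation of corank at least two on $Y_2$ if and only if $d\le4$. Every such representation is equivalent to exactly one $\Phi_{a,b}$ with $a+b=d$.
\end{proposition}
\begin{proof}
Let $\Phi$ be such a representation, and let $(O,\mathfrak m)$ be the local ring of $Y$ at the generic point of $Y_2$. It is a node, so $\mathfrak m$ is an ideal of its normalization $\widetilde O$. The $O$-module $M_O$ is reflexive of rank one and not free. So $\Hom(M_O,O)=\Hom(M_O,\mathfrak m)$ is an $\widetilde O$-module, and so is its dual $M_O$. At all other points of codimension one, $Y$ is normal. Since $M$ is the intersection of its localizations in codimension one, we get $M|_{Y^\circ}=\pi_*\kl$ for a sheaf $\kl$ of rank one on $\ke^\circ$. This sheaf is maximal Cohen--Macaulay on a nonsingular variety, hence invertible. Thus $\kl\cong\ko(k)$ for a unique $k$.

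By duality for finite morphisms, $\coker\Phi^\mT=\Ext^1_T(M,T)$ restricts on $Y^\circ$ to $\pi_*(\kl^{-1}\otimes\omega_\ke)$. Sections of all these sheaves extend across codimension two, so
\begin{equation}\label{eq: cokernels}
\coker\Phi\cong H^0(\ke,\ko(k))\,,\qquad\coker\Phi^\mT\cong H^0(\ke,\ko(d-k))\,.
\end{equation}
The gradings agree up to a shift, because the units on $\ke^\circ$ are constant. Both modules have projective dimension one. Lemma~\ref{lem: Tor} gives $k\le2$ and $d-k\le2$. Hence $d\le4$ and $k,d-k\in\{0,1,2\}$, and $k$ determines $\Phi$ up to equivalence.

By Theorem~\ref{thm: formulas}, $\Phi_{a,b}$ has corank at least two on $Y_2$. It remains to check that it has $k=a$. The surjection $\pi^*M\to\kl$ embeds $\kl^{-1}$ in a trivial bundle, as a subbundle contained in the left kernel of $\Phi_{a,b}$. The columns of $E_2$ are independent on $\MM^\circ$, since there $\det\Phi_{2,0}\ne0$ for a suitable quadric. So the projection of $\kl^{-1}$ to $U_a^*$ is injective on every fiber. By Theorem~\ref{thm: formulas}, its image agrees generically, hence everywhere, with the subbundle spanned by $\ev_v$. That subbundle is $\ko(-a)$.
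\end{proof}

For the rest of the section we are in situation (U), and $\Phi$ is an arbitrary determinantal formula. Degrees of rows, columns and elements of $M$ now refer to the grading by $f$. Each graded piece $M_j$ is a finite $S$-module with a free resolution of length at most one, induced by $\Phi$. This resolution stays exact at every $A\in\MM^\circ$, because $p(A,\cdot)\ne0$. Since $\kd$ has codimension three, we conclude that
\begin{equation}\label{eq: pieces}
M_j\text{ is reflexive, locally free on }\MM^\circ,\text{ and of projective dimension at most one over }S\,.
\end{equation}

Let $\K$ be the splitting field of $\chi$ over $\C(A)$. Its Galois group is $\mathfrak S_n$, and we choose eigenvectors $v_1,\dots,v_n\in\K^n$ that are permuted by it. Put $P=T\otimes_S\K$ and $M_\K=M\otimes_S\K$. The $y_i\coloneqq f(v_i)$ are independent linear forms in the polynomial ring $P$, and $p$ is a scalar multiple of $y_1\cdots y_n$. For $I\subseteq\{1,\dots,n\}$ let $\mathfrak q_I=(y_i\mid i\in I)$ and $P_I=P/\mathfrak q_I$. The polynomial $y_1\cdots y_n$ has many determinantal representations, but few are compatible with the Galois action.

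\begin{lemma}\label{lem: trichotomy}
Up to a shift, one of the following holds.
\begin{enumerate}
\item[(a)] $M_\K\cong\bigoplus_iP_i$.
\item[(b)] $M_\K\cong P/(y_1\cdots y_n)$.
\item[(c)] $n=3$, and $M_\K$ is the kernel of a surjection $\bigoplus_iP_i\to\bigoplus_{i<j}P_{ij}$ whose components $P_i\to P_{ij}$ and $P_j\to P_{ij}$ are given by nonzero constants.
\end{enumerate}
\end{lemma}
\begin{proof}
Starting from $C_1=M_\K$, we construct exact sequences of graded modules
\[
0\to C_k\to N_k\to C_{k+1}\to0\,,\qquad N_k=\bigoplus_{|I|=k}N_I\,,\qquad N_I\cong P_I(-e_k)\,,
\]
until $C_{k+1}=0$. Each nonzero $C_k$ will be Cohen--Macaulay, with associated primes $\mathfrak q_I$ for $|I|=k$, and of length one at each of them. For $k=1$ this holds because $\det\Phi$ is squarefree. The construction is canonical, so $\mathfrak S_n$ acts semilinearly on all terms.

Given $C_k$, let $N_I$ be the reflexive hull over $P_I$ of the image of $C_k$ in $(C_k)_{\mathfrak q_I}$. It is free of rank one, and by symmetry the degree $e_k$ of its generator depends only on $k$. The map $C_k\to N_k$ is injective. At a prime containing exactly $k$ of the $y_i$, the module $C_k$ is maximal Cohen--Macaulay over a localization of some $P_I$. It is therefore free there, and the map is bijective. So $C_{k+1}$ is supported on the $\V(\mathfrak q_J)$ with $|J|=k+1$. By the depth lemma it is zero or Cohen--Macaulay of codimension $k+1$.

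The composite $N_{k-1}\to N_k$ has components $c_{I',I}\in P_I$ for $I'\subset I$, and no others. The symmetry under permutations of a set $L$ gives:
\begin{equation}\label{eq: symmetry}
\text{for fixed $k$, either all or none of the $c_{I',I}$ with $I\subseteq L$, $|I|=k$, are units at $\mathfrak q_L$.}
\end{equation}
To bound the length of $C_{k+1}$, localize at $\mathfrak q_J$ with $|J|=k+1$. Each $P_{J\setminus j}$ becomes a discrete valuation ring, so $C_k\to N_{J\setminus j}$ becomes surjective. As $y_j$ kills the other summands, $y_jN_{J\setminus j}\subseteq C_k$. Hence $C_{k+1}$ becomes a vector space over the residue field, spanned by the generators of the $N_{J\setminus j}$. For $k=1$ there are two generators and a nontrivial relation. For $k\ge2$, surjectivity and \eqref{eq: symmetry} show that all $c_{I',I}$ with $I\subset J$ are units, so any two generators are proportional. Thus the length is at most one, and by symmetry it is independent of $J$. This completes the construction.

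We obtain an exact sequence
\[
0\to M_\K\to N_1\to\cdots\to N_r\to0\,,\qquad 1\le r\le n\,.
\]
Its maps are nonzero, so all $c_{I',I}$ are nonzero and $e_1\ge\dots\ge e_r$. If $r=1$, we are in case (a). If $r=2$, surjectivity forces $e_1=e_2$ and $n\ge\binom n2$, and we are in case (c).

Suppose that $r=n$, and let $a$ be minimal with $e_a=e_n$. In degree $e_n$, the alternating sum of the dimensions of the $N_k$ is $\pm\binom{n-1}{a-1}\ne0$. So $M_\K$ is nonzero in this degree, and $a=1$. Then $M_\K$ has the Hilbert series of $P/(y_1\cdots y_n)$, up to a shift. The $c_{I',I}$ are nonzero constants, so a nonzero element of lowest degree has nonzero components in all summands of $N_1$. It therefore generates a copy of $P/(y_1\cdots y_n)$, and we are in case (b).

Finally, suppose that $3\le r<n$. Take $|L|=r+1$, and tensor $N_{r-2}\to N_{r-1}\to N_r\to0$ with the residue field of $\mathfrak q_L$. Indexing the summands by complements in $L$, we get an exact sequence
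\[
\langle\text{triangles}\rangle\xrightarrow{\ \partial_2\ }\langle\text{edges}\rangle\xrightarrow{\ \partial_1\ }\langle\text{vertices}\rangle\to0
\]
on the simplex $L$, in which each face maps to a combination of its facets. Clearly $\partial_1\ne0$, and $\partial_2\ne0$ because there are more edges than vertices. By \eqref{eq: symmetry}, all coefficients of facets are nonzero. Fix a vertex $o$. There is a functional $\eta$ on the vertices with $\eta(o)=1$ such that $\eta\partial_1$ kills all edges through $o$. Applying $\eta\partial_1\partial_2=0$ to the triangles through $o$ shows that $\eta\partial_1=0$. This contradicts the surjectivity of $\partial_1$.
\end{proof}

\begin{lemma}\label{lem: case b}
If $d\ge2$, case (b) does not occur.
\end{lemma}
\begin{proof}
Assume (b), with the generator in degree zero. The proof has three steps.

{\em Step 1: a submatrix of $\Phi$.} By \eqref{eq: pieces}, $M_i=0$ for $i<0$ and $M_0\cong S$. So $\Phi$ has one row of degree zero, and its other rows have positive degree. Let $j\ge1$ be the least of these degrees, and let $m$ be the number of rows of degree $j$. A column of degree less than $j$ would have at most one nonzero entry, which is impossible because $p$ is irreducible. Comparing Hilbert series over $\K$ gives
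\[
\sum_{\text{rows}}z^{\deg}-\sum_{\text{columns}}z^{\deg}=1-z^n\,.
\]
Hence $j\le n$, and the number of columns of degree $j$ is $m$ if $j<n$, and $m+1$ if $j=n$. After deleting zero rows, these columns form a matrix $\binom\beta\psi$. Here $\beta$ is a row of forms of degree $j$ in $f$, and $\psi$ has $m$ rows, with entries in $S$ that vanish at $A=0$.

If $j=n$, then $\det\binom\beta\psi$ divides $p$. The $m\times(m+1)$ matrix $\psi$ drops rank on a nonempty set of codimension at most two, and $p(A,\cdot)=0$ on this set. This is impossible, as $\kd$ has codimension three. So $j<n$ and $\psi$ is square. Its cokernel $(M/TM_0)_j$ is torsion by (b), so $\det\psi\ne0$. Let $s\in S$ be the squarefree part of $\det\psi$; it is not constant. The maximal minors of $\binom\beta\psi$ define a nonempty scheme $\Gamma$ supported in $\V(p,s)$. Thus $\Gamma$ has codimension two and is Cohen--Macaulay, by the Hilbert--Burch theorem.

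{\em Step 2: the hypersurface $\V(s)$.} Let $A\in\V(s)^\circ$ and $0\ne\xi\in\ker\psi(A)$. A column operation shows that $F_A\coloneqq\beta(A,\cdot)\,\xi$ divides $p(A,\cdot)=\prod_if(w_i)$. In particular $F_A\ne0$, and there are only finitely many possibilities for it up to scalars. So $\ker\psi(A)$ is a line, and $\xi$ can be chosen locally as a regular function of $A\in\V(s)^\circ$. We have $F_A(f)=c\prod_{i\in I}f(w_i)$ with $|I|=j$, and the fiber of $\Gamma$ over $A$ is the set $\V(F_A)$. If $Aw_i=\lambda_iw_i$, then
\[
\chi_1(t)\coloneqq\frac{F_A(tf-f^{[1]})}{F_A(f)}=\prod_{i\in I}(t-\lambda_i)\,.
\]
This divides $\chi$, because $p(A,tf-f^{[1]})=\chi(t)\,p(A,f)$ by \eqref{eq: product}. The coefficients of $\chi_1$ are homogeneous regular functions on $\V(s)^\circ$. They extend across codimension two to the hypersurface $\V(s)$, and then lift to $S$. Division with remainder now gives an identity of homogeneous polynomials in $S[t]$,
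\begin{equation}\label{eq: division}
\chi=\chi_1\chi_2+s\,\rho\,,
\end{equation}
with $\chi_1,\chi_2$ monic in $t$ of degrees $j$ and $n-j$. Since $\chi$ is irreducible, $\rho\ne0$.

The singular locus of $\V(\chi)$ is $\{\rank(tI_n-A)\le n-2\}$. It is irreducible of codimension four, and its ideal is generated in degree $n-1$. If $\rho$ were not constant, $\V(\chi_1,\chi_2,s,\rho)$ would be a nonempty subset of this locus of codimension at most four, hence all of it. Then both $j$ and $n-j$ would be at least $n-1$, which is impossible for $n\ge3$. So $\rho$ is constant, and $\chi'=\chi_1'\chi_2+\chi_1\chi_2'$.

If $2\le j\le n-2$, the differential of $\chi'$ therefore vanishes on the nonempty set $\V(\chi_1,\chi_2,\chi_1',\chi_2')$, of codimension at most four. But the gradient of $\chi'$ with respect to $A$ is the transpose of $-\partial_t\adj(tI_n-A)$, and $\partial_t\adj(tI_n-A)$ is a monic polynomial of degree $n-2$ evaluated at $A$. So the minimal polynomial of $A$ has degree at most $n-2$ on this set. Matrices with invariant factors of degrees $n_1\ge n_2\ge\cdots$ lie in conjugacy classes of codimension $\sum(2i-1)n_i$, which depend on at most $n_1$ parameters. For $n_1\le n-2$ they form a set of codimension at least $3(n-n_1)\ge6$, a contradiction.

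Hence $j\in\{1,n-1\}$. The transpose of $\Phi$ is also in case (b), and a column of $\Phi$ of degree $i$ becomes a row of degree $n-i$. So we may assume $j=1$. Then $\chi_1=t-\ell(A)$ for a linear form $\ell$. Put $\bar A\coloneqq A-\ell(A)I_n$. By \eqref{eq: division}, $s$ is a scalar multiple of $\det\bar A$. Over $\MM^\circ$, the support of $\Gamma$ therefore coincides with
\[
\Gamma'\coloneqq\{(A,f)\mid f(v)=0\text{ for some nonzero }v\in\ker\bar A\}\,.
\]

{\em Step 3: $\Gamma$ is not Cohen--Macaulay.} The image of the linear map $A\mapsto\bar A$ contains a hyperplane $\{W\mid\tr(WL)=0\}$, for some nonzero matrix $L$. Choose a plane $\Lambda\subseteq\C^n$ that does not contain the image of $L$. Then the hyperplane does not contain $\Hom(\C^n/\Lambda,\C^n)$, so it surjects onto $\Hom(\Lambda,\C^n)$. The noninjective maps have codimension three in $\Hom(\C^n/\Lambda,\C^n)$, so there is a matrix $A_0$ with $\ker\bar A_0=\Lambda$.

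Near $A_0$, the Schur complement of an invertible block of $\bar A$ of size $n-2$ gives a submersion $A\mapsto G(A)\in\C^{2\times2}$ with $G(A_0)=0$. It comes with embeddings $\iota_A\colon\C^2\to\C^n$ such that $\ker\bar A=\iota_A(\ker G(A))$. Choose $f_0$ with $d$ distinct zeros on $\PP(\Lambda)$. Near $(A_0,f_0)$, the zeros of $f\circ\iota_A$ are represented by holomorphic, pairwise independent vectors $z_1,\dots,z_d\in\C^2$, and
\[
\Gamma'=\bigcup_{i=1}^d\{G(A)\,z_i=0\}\,.
\]
These are $d\ge2$ nonsingular germs of codimension two, and any two of them meet in $\{G(A)=0\}$, which has codimension four. The germs of $\Gamma$ and $\Gamma'$ have pure codimension two and agree outside codimension three, so they have the same support. By Hartshorne's connectedness theorem \cite[Thm.~18.12]{Eis}, the spectrum of a Cohen--Macaulay local ring cannot be disconnected by removing a closed set of codimension at least two. This fails for the analytic local ring of $\Gamma$ at $(A_0,f_0)$, contradicting Step~1.
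\end{proof}

\begin{lemma}\label{lem: case c}
If $d\ge3$, case (c) does not occur.
\end{lemma}
\begin{proof}
Assume (c), so $n=3$. The reflexive hull of $\pi^*M$ on $\ke^\circ$ is $\ko(l)$ for some $l$. This gives an inclusion $M\subseteq M'\coloneqq H^0(\ke,\ko(l))$, which over $\K$ becomes $M_\K\subseteq N_1=\bigoplus_iP_i$. We grade $M'$ so that it starts in degree zero. Over $\MM^\circ$, the quotient $M'/M$ is Cohen--Macaulay with support $Y_2^\circ$, by Lemma~\ref{lem: double} and the depth lemma. For $A\in\MM^\circ$, the scheme $Z_A\cong\V(\chi)\subseteq\C$ has finitely many subschemes of length two. So all fibers of $Y_2^\circ\to\MM^\circ$ have codimension two, and $M'/M$ is flat over $\MM^\circ$. Hence $M_1$ is a subbundle of $M'_1$ over $\MM^\circ$.

By (c), the space $M_1\otimes\K$ has dimension three. It has a basis $\mu_1,\mu_2,\mu_3$, where $\mu_3=(c\,y_3,\,c'y_3,\,0)$ with $c,c'\in\K^*$, and $\mu_1,\mu_2$ are of the analogous form. The map $f\mapsto f^{[1]}$ is an endomorphism of the vector bundle $\ke\to\Sigma$. It induces an $S$-linear endomorphism $\theta$ of $M'_1$ with $\theta\mu_i=\lambda_i\mu_i$. So $\theta$ preserves $M_1$ and makes it a module of rank one over $S[t]/(\chi)$. By \eqref{eq: pieces} and Lemma~\ref{lem: incidence}, this module is a line bundle on $\Sigma^\circ$, and $M_1\cong R_k$ for some $k$.

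To find $k$, restrict to a conjugacy class of matrices with distinct eigenvalues. Let $-h_i$ be the first Chern class of the $i$th eigenline bundle. The conjugacy class is homotopy equivalent to the flag variety. So the relations of degree at most two among the $h_i$ are generated by $h_1+h_2+h_3$ and $h_1^2+h_1h_2+h_2^2$. The $\lambda_3$-eigenbundle of $\theta$ on $M_1$ has class $kh_3$. The line spanned by $y_3$ has class $-dh_3$. By the shape of $\mu_3$, the eigenbundle is therefore a subbundle of a sum of two line bundles, of classes $lh_1-dh_3$ and $lh_2-dh_3$. Consequently
\[
\big(lh_1-(d+k)h_3\big)\big(lh_2-(d+k)h_3\big)=0\,.
\]
The quadratic relation is irreducible over $\Q$, so one of the factors vanishes, and $k=-d$.

On $\V(\chi)^\circ$, the matrix $\adj(tI_n-A)$ trivializes the tensor product of the right and left eigenline bundles. So the automorphism $A\mapsto A^\mT$ of $S$ carries $R_{-d}$ to $R_d$. By Lemma~\ref{lem: Tor}, $M_1$ has projective dimension at least two, which contradicts \eqref{eq: pieces}.
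\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: classification}]
Theorem~\ref{thm: formulas} provides determinantal formulas for $d\le4$. Conversely, let $\Phi$ be a determinantal formula with $d\ge2$ and $(n,d)\ne(3,2)$. By Lemmas~\ref{lem: trichotomy}, \ref{lem: case b} and \ref{lem: case c}, we are in case (a). So $\Phi$ has corank two at $\mathfrak q_{\{1,2\}}$, which lies over the generic point of $Y_2$. Proposition~\ref{prop: corank two} now gives (1) and (2). If the maximal minors of a homogeneous matrix generate $(p)$, then one of them is a nonzero scalar multiple of $p$. So (3) follows from (1).
\end{proof}

\begin{example}
Both exceptions in Theorem~\ref{thm: classification}(2) are needed. For $d=1$ and $f=Cx$, the polynomial $p$ vanishes where the generic $(n+1)\times n$ matrix $\binom CA$ drops rank. So it lies in the prime ideal of maximal minors. Adding a suitable column gives a formula of size $n+1$, which is not equivalent to $\Phi_{1,0}$ or $\Phi_{0,1}$.

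For $(n,d)=(3,2)$, let $B'$ be the coefficient matrix of $f(x\times x')\in U_2\otimes U_2$, where $\times$ is the cross product, and let $E'$ be $E_2$ evaluated at $A^\mT$. The argument of Theorem~\ref{thm: formulas} gives
\[
\det\begin{pmatrix}B'&E'\\ E'^{\,\mT}&0\end{pmatrix}=\pm\,\delta^2\det\begin{pmatrix}0&f(v_3)&f(v_2)\\ f(v_3)&0&f(v_1)\\ f(v_2)&f(v_1)&0\end{pmatrix}=\pm2\,p\,.
\]
This formula has size $9$, while the $\Phi_{a,b}$ have size $3$ or $6$.\hfill$\diamondsuit$
\end{example}

\section{Singular loci and submaximal minors}\label{sec: singular}

For linear $X$, the singular locus of $\kk(X)$ is defined by the submaximal minors of the Kalman matrix \cite[Thm.~4.5]{OS}. The matrix of Section~\ref{sec: matrix} extends this to all varieties.

\begin{theorem}\label{thm: singular}
Let $X\subsetneq\PP$ be a variety and let $k\ge\reg I(X)$. Then
\[
\Sing\kk(X)=\kk(\Sing X)\cup\{A\in\MM\mid\dim\ker\widehat K_k(X)\ge2\}\,.
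\]
In particular, if $X$ is nonsingular, then $\Sing\kk(X)$ is the zero set of the submaximal minors of $\widehat K_k(X)$.
\end{theorem}
\begin{proof}
Let $\pi\colon\Sigma(X)\to\kk(X)$ be the projection, and let $A\in\kk(X)$. By Theorem~\ref{thm: minors}, the kernel at $A$ is a line exactly when $\pi^{-1}(A)$ is one reduced point $(A,[v])$. This is equivalent to $\pi$ being an isomorphism over a neighborhood of $A$. In that case $\kk(X)$ is nonsingular at $A$ exactly when $X$ is nonsingular at $[v]$, because $\Sigma(X)$ is a vector bundle over $X$.

It remains to show that $\pi$ is an isomorphism over the nonsingular locus. Every point of $X$ is the only eigenpoint on $X$ of some matrix with distinct eigenvalues. So the components of $\Sigma(X)$ map birationally onto distinct components of $\kk(X)$, and we may assume that $X$ is irreducible. If the inverse of a proper birational morphism is not regular at a nonsingular point, then the morphism contracts a divisor \cite[Ch.~II, \S4.4]{Sha}. By Lemma~\ref{lem: incidence}, $\pi$ is finite over $\MM^\circ$ and the complement of $\Sigma(X)^\circ$ has codimension two. So $\pi$ contracts no divisor.
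\end{proof}

Theorem~\ref{thm: classification} concerns matrices that depend polynomially on $f$. For representations that detect the singular locus, the same bound holds for a single hypersurface.

\begin{theorem}\label{thm: fixed}
Let $X=\V(f)\subseteq\PP^{n-1}$ be a nonsingular hypersurface of degree $d\ge2$. Assume that $n\ge5$, or more generally that the Picard group of $X$ is generated by $\ko(1)$. Then $p_f\in\C[A]$ has a determinantal representation whose submaximal minors vanish on $\Sing\kk(X)$ if and only if $d\le4$. In that case there are exactly $5-d$ such representations up to equivalence, namely the $\Phi_{a,b}(f)$.
\end{theorem}
\begin{proof}
For $n\ge5$, the condition on the Picard group is the Grothendieck--Lefschetz theorem. So we are in situation (F) of Notation~\ref{not: settings}. By Theorems~\ref{thm: minors} and~\ref{thm: singular}, $\Sing\kk(X)=Y_2$. Now apply Proposition~\ref{prop: corank two}.
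\end{proof}

\begin{remark}
The assumption on the Picard group cannot be dropped. Suppose that $f=\det L(x)$ for a $d\times d$ matrix $L$ of linear forms, as is the case for every nonsingular plane curve \cite{Bea}. Replace each entry $Cx$ of $L$ with the block $K(C)$. In an eigenbasis of $A$, the resulting matrix is the product of a block diagonal matrix with $d$ Vandermonde blocks and a rearrangement of $\bigoplus_iL(v_i)$. So its determinant is $p_f$, and its submaximal minors vanish on $\Sing\kk(X)$. By Theorem~\ref{thm: classification}, for $d\ge5$ these representations do not come from a determinantal formula.

We do not know whether, for $n\ge5$ and $d\ge5$, the Kalman variety of some particular nonsingular hypersurface has a determinantal representation of corank one at the general singular point.
\end{remark}

\end{document}
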